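\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Cn}{\mathcal C^{\langle n\rangle}}
\newcommand{\Ck}{\mathcal C^{\langle k\rangle}}
\newcommand{\pin}{\pi^{\langle n\rangle}_{Z}}
\newcommand{\pik}{\pi^{\langle k\rangle}_{-A}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\se}{\mathsf e}
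\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Double centralizer theorem for Bethe algebras]
{A double centralizer theorem for Bethe algebras acting on polynomials in
anticommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two matrices $A\in\gl_n$ and $Z\in\gl_k$ define actions of $\gl_n[t]$ and
$\gl_k[t]$ on polynomials in $kn$ anticommuting variables, and two Bethe
algebras, whose images are known to be equal. We adjoin to the Bethe algebras
the centralizers of $A$ and $Z$. We prove that the images of the enlarged
algebras are centralizers of each other, with the image of the Bethe algebras
as their common center, provided every eigenvalue of $A$ and $Z$ has Jordan
type $(d)$, $(1^d)$ or $(2,1)$. For $k,n\ge4$, this condition is also
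necessary. For regular $A$ and $Z$, we give equations for the spectrum of the
common center as a subscheme of Calogero--Moser spaces.
\end{abstract}

\maketitle

\section{Introduction}
The Lie algebras $\gl_k$ and $\gl_n$ act on the space
$\PP_{kn}=\Lambda(\C^k\otimes\C^n)$ of polynomials in $kn$ anticommuting
variables. By the skew $(\gl_k,\gl_n)$-duality, see \cite{H}, the images of
$U(\gl_k)$ and $U(\gl_n)$ in $\End(\PP_{kn})$ are centralizers of each other,
and
\begin{equation}\label{howe}
\PP_{kn}\cong\bigoplus_\lambda L_\lambda(\C^k)\otimes L_{\lambda'}(\C^n),
\end{equation}
where $L_\lambda$ is the Schur functor and $\lambda'$ is the conjugate
partition. As a consequence, the centers of the two enveloping algebras have
the same image.

This consequence has a counterpart for current algebras. Matrices $Z\in\gl_k$
and $A\in\gl_n$ define actions of $\gl_n[t]$ and $\gl_k[t]$ on
$\C^k\otimes\C^n$,
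\begin{equation}\label{actions}
\pin:\ g\otimes t^s\mapsto Z^s\otimes g,\qquad
\pik:\ h\otimes t^s\mapsto h\otimes(-A)^s,
\end{equation}
which extend to $\PP_{kn}$ by the Leibniz rule. They also define the Bethe
algebras $\Bc_A\subset U(\gl_n[t])$ and $\Bc_Z\subset U(\gl_k[t])$. For
diagonal $A$ and $Z$, Tarasov and Uvarov \cite[Theorem 5.2]{TU} proved that
\begin{equation}\label{TU}
\pin(\Bc_A)=\pik(\Bc_Z).
\end{equation}
Denote this algebra by $\Bc$. At $A=Z=0$, formula \eqref{TU} is the statement
about the centers. It does not contain the double centralizer property.

In this paper we extend the double centralizer property itself. Let
$\g_A\subset\gl_n$ and $\g_Z\subset\gl_k$ be the centralizers of $A$ and $Z$.
Let $\Cn$ be the image of the algebra generated by $\Bc_A$ and $\g_A$, and let
$\Ck$ be the image of the algebra generated by $\Bc_Z$ and $\g_Z$. Call a
matrix \emph{admissible} if on each generalized eigenspace it is a scalar, or
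a single Jordan block, or the sum of two blocks of sizes $2$ and $1$. Our main
result, Theorem \ref{main}, is that \emph{for admissible $A$ and $Z$, the
algebras $\Cn$ and $\Ck$ are centralizers of each other and their intersection
is $\Bc$. If $k,n\ge4$, they are centralizers of each other for no other pair
$A,Z$.}

All diagonal matrices are admissible. Thus the theorem strengthens \eqref{TU}
for every value of the parameters in \cite{TU}, and for $A=Z=0$ it is the
classical duality. It also shows that \eqref{TU} cannot be enlarged: $\Bc$ is
a maximal commutative subalgebra of the intersection of the images of
$U(\gl_n[t])$ and $U(\gl_k[t])$. For $k,n\le3$, all pairs are admissible. In
the range $\min(k,n)\le3<\max(k,n)$, some non-admissible pairs have the double
centralizer property as well, and we do not classify them.

Regular matrices are admissible too. For regular $A$ and $Z$, the space
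$\PP_{kn}$ is the regular representation of $\Bc$. In each degree, the spectrum
of $\Bc$ is cut out in a Calogero--Moser space by two equations, in which $A$
and $Z$ play the same role, see Theorem \ref{regular}.

We do not use the Bethe ansatz. Our starting point is the relation between the
Bethe algebra and the center of the rational Cherednik algebra $H$ found by
Mukhin, Tarasov and Varchenko \cite{MTV4}, see also \cite{BGW}. We write each
homogeneous component of $\PP_{kn}$ as a tensor product of $H$ with two
modules, one depending only on $Z$ and the other only on $A$. Since $H$ is
locally a matrix algebra over its center \cite{EG}, the contributions of $Z$
and $A$ separate at every point of the spectrum. To prove that admissibility
is necessary, we reduce the question to three nilpotent $4\times4$ matrices.

Equality \eqref{TU} was preceded by its analog for commuting variables
\cite{MTV1}. It has been extended to Lie superalgebras \cite{HM} and to
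matrices with Jordan blocks \cite{CL}; for commuting variables, Jordan blocks
were treated in \cite{VY}. There is also a version relating the trigonometric
Gaudin model and the XXX chain \cite{FRU}. All these results compare
commutative algebras, and we do not claim \eqref{TU} for non-diagonal matrices
as new.

Some cases of the positive part of our theorem follow from known results on
cyclicity. This is so if one of the matrices has simple spectrum and the other
is regular \cite{MTV2,FFR}, see also \cite{CL}, or scalar \cite{MTV3}. The
case of two diagonal matrices is close to Bellamy's work \cite{B2,B3} on Verma
modules over $H$. A double centralizer theorem for $\g_Z$ alone, acting on
tensor powers of $\C^k$, is due to Vust, see \cite{BK}.

Section \ref{s2} collects the facts about $H$ that we need, and Section
\ref{s3} deals with its simple modules. In Section \ref{s4}, we define the
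Bethe algebra and compute its action on a tensor power. The main results are
stated in Section \ref{s5} and proved there, except for the necessity of
admissibility, which occupies Section \ref{s6}.

\section{The rational Cherednik algebra}\label{s2}
Fix $N\ge1$. The algebra $H=H_N$ is generated by the symmetric group $S_N$,
commuting elements $x_1,\dots,x_N$, and commuting elements $y_1,\dots,y_N$,
with the relations $\sigma x_r=x_{\sigma(r)}\sigma$,
$\sigma y_r=y_{\sigma(r)}\sigma$ for $\sigma\in S_N$, and
\begin{equation}\label{rel}
[x_r,y_s]=(r\,s)\quad\text{for }r\ne s,\qquad
[x_r,y_r]=-\sum_{s\ne r}(r\,s).
\end{equation}
Let $\Zc$ be the center of $H$, and let $R=R_N=\C[x]\rtimes S_N$ and
$R'=\C[y]\rtimes S_N$. Denote by $\se_+,\se_-\in\C S_N$ the symmetrizing and
antisymmetrizing idempotents, and by $S_{N-1}$ the stabilizer of $1$. The
\emph{Calogero--Moser space} $\Xc_N$ is the smooth affine variety of conjugacy
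classes of pairs $(X,Y)$ of $N\times N$ matrices such that $1-[X,Y]$ has rank
one, see \cite{W}.

The next theorem lists results of Etingof and Ginzburg \cite{EG}.

\begin{thm}\label{EG}
The algebra $H$ has the following properties.
\begin{enumerate}
\item The multiplication map $R\otimes_{S_N}R'\to H$ is bijective.
\item The center $\Zc$ contains $\C[x]^{S_N}$ and $\C[y]^{S_N}$. For the
filtration by the total degree in $x$ and $y$, one has
$\gr\Zc=\C[x,y]^{S_N}$.
\item The $\Zc$-module $H\se_+$ is projective of rank $N!$, and
$H=\End_\Zc(H\se_+)$. For a character $\chi:\Zc\to\C$ with kernel $\m_\chi$,
one has $H/\m_\chi H=E_\chi\otimes E_\chi^*$, where $E_\chi$ is a simple
$H$-module isomorphic to the regular representation of $S_N$. There are no
other simple modules.
\item Sending $\chi$ to the pair of operators $x_1,y_1$ on
$E_\chi^{S_{N-1}}$ gives an isomorphism $\Spec\Zc\to\Xc_N$.
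\end{enumerate}
\end{thm}

For $J\subset\{1,\dots,N\}$, set $a_J=\sum_{\sigma\in S_J}\sgn(\sigma)\,\sigma$,
where $S_J$ is the group of permutations of $J$. The following is
\cite[Theorem 2.5]{MTV4}; there, the terms are grouped by permutations.

\begin{thm}\label{MTV}
The algebra $\Zc$ is generated by the coefficients of the polynomial
$$
\sum_J(-1)^{|J|}\prod_{r\notin J}(u-x_r)\;a_J\prod_{r\notin J}(v-y_r).
$$
\end{thm}

Dividing by the central polynomials $\prod_r(u-x_r)$ and $\prod_r(v-y_r)$, we
get a series in $u^{-1},v^{-1}$:
\begin{equation}\label{Psi}
\Psi(u,v)=\sum_J(-1)^{|J|}\prod_{r\in J}(u-x_r)^{-1}\;a_J
\prod_{r\in J}(v-y_r)^{-1}.
\end{equation}

\begin{cor}\label{gen}
The coefficients of $\Psi$ generate $\Zc$. For every polynomial $f$, the
element
\begin{equation}\label{cf}
\sum_rf(x_r)\,y_r+\sum_{r<s}\frac{f(x_r)-f(x_s)}{x_r-x_s}\,(r\,s)
\end{equation}
is central.
\end{cor}

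\begin{proof}
The coefficients of $v^{-1}$ and of $u^{-1}$ in $\Psi$ give the power sums in
$x$ and in $y$. So the polynomial in Theorem \ref{MTV} can be recovered from
$\Psi$. The coefficient of $u^{-1}v^{-2}$ in $-f(u)\Psi(u,v)$ differs from
\eqref{cf} by a symmetric polynomial in $x$.
\end{proof}

By \eqref{rel}, there are antiautomorphisms $\theta$ and $\theta'$ of $H$,
both sending $\sigma$ to $\sgn(\sigma)\sigma^{-1}$, with
$$
\theta(x_r)=-y_r,\quad\theta(y_r)=x_r,\qquad
\theta'(x_r)=x_r,\quad\theta'(y_r)=y_r.
$$
The map $\theta'$ is an involution that is trivial on $\gr\Zc$. Hence it is
trivial on $\Zc$.

\section{The simple modules}\label{s3}
For a partition $\lambda$, let $W_\lambda$ be the irreducible
$S_{|\lambda|}$-module usually labeled by $\lambda'$. For instance, $W_{(N)}$
is the sign representation. A \emph{multipartition} $\bla$ assigns a partition
$\bla(z)$ to each $z\in\C$, so that $\sum_z|\bla(z)|=N$.

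Let $\bar z\in\C^N$, and let $N_z$ be the number of coordinates of $\bar z$
equal to $z$. The stabilizer of $\bar z$ is $S_{\bar z}=\prod_zS_{N_z}$. Set
$R_{\bar z}=\C[x]\rtimes S_{\bar z}=\bigotimes_zR_{N_z}$. For a
finite-dimensional $\C[x]$-module $M$, let $M_{\bar z}$ be its generalized
eigenspace at $\bar z$. The functor $M\mapsto M_{\bar z}$ is an equivalence
from finite-dimensional $R$-modules supported on the orbit of $\bar z$ to
finite-dimensional $R_{\bar z}$-modules supported at $\bar z$. Its inverse is
induction. Therefore, the simple $R$-modules are
$$
\tau_\bla=R\otimes_{R_{\bar z}}W_\bla,\qquad
W_\bla=\bigotimes_zW_{\bla(z)},
$$
where $N_z=|\bla(z)|$ and $x_r$ acts on $W_\bla$ by the scalar $z_r$. If an
ideal $I\subset\C[x]^{S_N}$ of finite codimension annihilates $\tau_\bla$,
then the projective cover of $\tau_\bla$ over $R/IR$ is
\begin{equation}\label{P}
P=R\otimes_{R_{\bar z}}\bigl((\C[x]/I\,\C[x])_{\bar z}\otimes W_\bla\bigr).
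\end{equation}

Let $E$ be a simple $H$-module. Symmetric polynomials in $x$ act on $E$ by
scalars, so $E$ is supported on the orbit of one point $\bar z$. The next two
lemmas are essentially known; see \cite{BE,B1} for the first and \cite{B2,B3}
for the second. We prove them in the form that we need.

\begin{lem}\label{fact}
The $R_{\bar z}$-module $E_{\bar z}$ is isomorphic to $\bigotimes_zE_z$, where
each $E_z$ is a simple $H_{N_z}$-module.
\end{lem}

\begin{proof}
Write $r\sim s$ if $z_r=z_s$, and define maps $E_{\bar z}\to E$ by
\begin{equation}\label{ytilde}
\tilde y_r=y_r+\sum_{s\not\sim r}(x_r-x_s)^{-1}(r\,s).
\end{equation}
The commutators $[x_r,\tilde y_s]$ are given by \eqref{rel} with all
transpositions outside $S_{\bar z}$ omitted. In particular, the map
$E_{\bar z}\to E/E_{\bar z}$ induced by $\tilde y_r$ is $\C[x]$-linear, hence
zero. So $\tilde y_r$ preserves $E_{\bar z}$.

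Applied to all points of the orbit, formula \eqref{ytilde} gives all blocks of
$y_r$ with respect to the generalized eigenspaces. For $r\ne s$, the block of
$y_ry_s$ from $E_{\bar z}$ to itself equals $\tilde y_r\tilde y_s$ if
$r\sim s$, and $\tilde y_r\tilde y_s+(x_r-x_s)^{-2}$ otherwise. Hence the
operators $\tilde y_r$ commute, and $E_{\bar z}$ becomes a module over
$\bigotimes_zH_{N_z}$. Its dimension is $\prod_zN_z!$, so by Theorem \ref{EG}
it is a tensor product of simple modules.
\end{proof}

The \emph{head} of a finite-dimensional module is its largest semisimple
quotient.

\begin{lem}\label{head}
The head of the $R$-module $E$ is simple.
\end{lem}

\begin{proof}
By Lemma \ref{fact} and the automorphisms $x_r\mapsto x_r-z$, we may assume
that $\bar z=0$. For a character $\chi$, let $\ell(\chi)$ be the length of the
$S_N$-module $E_\chi/\sum_rx_rE_\chi$. We have to show that $\ell(\chi)\le1$.

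Let $\tau$ be the direct sum of all irreducible right $S_N$-modules, with
$x_r$ acting by zero, and let $F=\tau\otimes_RH$. The $\Zc$-module $F$ is
graded by $\deg x_r=-1$, $\deg y_r=1$. It is finitely generated over
$\C[y]^{S_N}$, and its fiber at $\chi$ has dimension $N!\,\ell(\chi)$. Hence
the set where $\ell(\chi)\ge2$ is closed, $\C^*$-stable, and finite over
$\Spec\C[y]^{S_N}$.

If this set is nonempty, its image is a closed cone and contains the origin.
Then there is $\chi$ with $\ell(\chi)\ge2$ such that all $y_r$ are nilpotent
on $E_\chi$. Choose an irreducible $S_N$-submodule $W$ in their common kernel.
Then $E_\chi=HW=\C[x]W$, so $\ell(\chi)\le1$, a contradiction.
\end{proof}

\section{Bethe algebra}\label{s4}
\subsection{Universal differential operator}
Let $e_{ij}$ be the matrix units, and put
$e_{ij}(u)=\sum_{s\ge0}(e_{ij}\otimes t^s)\,u^{-s-1}$ and $\partial=d/du$. For
an arbitrary matrix $A=(A_{ij})\in\gl_n$, set
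$$
\Dc_A=\rdet\bigl(\delta_{ij}\partial-A_{ij}-e_{ji}(u)\bigr)_{i,j=1}^n
=\partial^n+\sum_{i=1}^nB_i(u)\,\partial^{n-i},
$$
where $\rdet(c_{ij})=\sum_\sigma\sgn(\sigma)\,c_{1\sigma(1)}\cdots
c_{n\sigma(n)}$. Write $\Dc_A(u,v)=v^n+\sum_iB_i(u)\,v^{n-i}$.

\begin{defn}
The Bethe algebra $\Bc_A\subset U(\gl_n[t])$ is the unital algebra generated
by the coefficients of $B_1(u),\dots,B_n(u)$.
\end{defn}

For diagonal $A$, this is the algebra considered in \cite{TU}.

\subsection{Action of the Bethe algebra on a tensor power}
Let $\rho$ be the left action of $\C S_N$ on an $N$-th tensor power by
permutations of the factors, and let $g^{(r)}$ denote a matrix $g$ acting in
the $r$-th factor. The next lemma is a form of the Capelli identity of
\cite{MTV1}.

\begin{lem}\label{capelli}
Let $\gl_n[t]$ act on $(\C^k)^{\otimes N}\otimes(\C^n)^{\otimes N}$ by
$g\otimes t^s\mapsto\sum_r(Z^s)^{(r)}\otimes g^{(r)}$. Then
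$\det(v-A)^{-1}\Dc_A(u,v)$ acts as
\begin{equation}\label{op}
\sum_J(-1)^{|J|}\prod_{r\in J}(u-Z^{(r)})^{-1}\otimes
\rho(a_J)\prod_{r\in J}(v-A^{(r)})^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $c_r=(u-Z^{(r)})^{-1}$, so that $dc_r/du=-c_r^2$. Take auxiliary
anticommuting variables $\eta_1,\dots,\eta_n$, and set
$$
\vartheta_i^r=\sum_je_{ji}^{(r)}\eta_j,\qquad
\omega_i=\eta_i\partial-\sum_jA_{ij}\eta_j-\sum_rc_r\vartheta_i^r.
$$
Then $\omega_1\cdots\omega_n=\Dc_A\,\eta_1\cdots\eta_n$ and
$\vartheta_i^r\vartheta_l^r=-\eta_i\vartheta_l^r$.

We claim that $\omega_i\cdots\omega_n$ can be computed by expanding the
product, moving $\partial$ to the right without differentiating, and
discarding the terms with a repeated index $r$. Use descending induction on
$i$. When a term is multiplied by $\omega_i$ from the left, each of its
factors $-c_r\vartheta_l^r$ produces two contributions not covered by the
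rule. Up to a common factor, they are $c_r^2\eta_i\vartheta_l^r$ and
$c_r^2\vartheta_i^r\vartheta_l^r$, and they cancel.

Let $G=(v-A)^{-1}$, and notice that $\sum_lG_{il}e_{jl}=e_{ji}G$. By the
claim, $\det(v-A)^{-1}\Dc_A(u,v)$ is the part without repeated indices $r$ of
the determinant of the matrix with entries
$\delta_{ij}-\sum_rc_r(e_{ji}G)^{(r)}$. The coefficient of
$(-1)^{|J|}\prod_{r\in J}c_r$ in this determinant is
$$
\sum_{\sigma\in S_J}\sgn(\sigma)\sum_{(i_r)_{r\in J}}\ \prod_{r\in J}
(e_{i_{\sigma(r)}i_r}G)^{(r)}=\rho(a_J)\prod_{r\in J}G^{(r)},
$$
which proves the lemma.
\end{proof}

\section{The $(\gl_k,\gl_n)$-duality}\label{s5}
\subsection{The double centralizer theorem}
Fix $A\in\gl_n$ and $Z\in\gl_k$, and consider actions \eqref{actions} on
$\PP=\PP_{kn}$. Let $\PP^N$ be the component of degree $N$. Recall that
$\Cn\subset\End(\PP)$ is generated by $\pin(\Bc_A)$ and the action of $\g_A$,
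while $\Ck$ is generated by $\pik(\Bc_Z)$ and the action of $\g_Z$.

The \emph{Jordan type} of an eigenvalue is the partition formed by the sizes
of its Jordan blocks. A matrix is \emph{regular} if each eigenvalue has only
one block.

\begin{defn}
A matrix is admissible if the Jordan type of each of its eigenvalues is a row
$(d)$, a column $(1^d)$, or $(2,1)$.
\end{defn}

\begin{thm}\label{main}
Let $A\in\gl_n$ and $Z\in\gl_k$.
\begin{enumerate}
\item\label{m1} If $A$ and $Z$ are admissible, then $\Cn$ and $\Ck$ are
centralizers of each other in $\End(\PP)$, and
$$
\Cn\cap\Ck=\pin(\Bc_A)=\pik(\Bc_Z).
$$
\item\label{m2} If $n\ge4$ and $Z$ is not admissible, then the centralizer of
$\Cn$ is strictly larger than $\Ck$. If $k\ge4$ and $A$ is not admissible,
then the centralizer of $\Ck$ is strictly larger than $\Cn$.
\end{enumerate}
\end{thm}

Part \eqref{m1} is proved in Section \ref{s55}, and part \eqref{m2} in Section
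\ref{s6}.

Set $\Bc=\pin(\Bc_A)$. Let $\C^k_z$ and $\C^n_\alpha$ be the generalized
eigenspaces of $Z$ and $A$. For multipartitions $\bla$ and $\bmu$, define a
$\g_Z$-module and a $\g_A$-module by
$$
L^Z_\bla=\bigotimes_zL_{\bla(z)}(\C^k_z),\qquad
L^A_\bmu=\bigotimes_\alpha L_{\bmu(\alpha)}(\C^n_\alpha).
$$

\begin{cor}\label{cor}
For admissible $A$ and $Z$, the algebra $\Bc$ is a maximal commutative
subalgebra of $\pin(U(\gl_n[t]))\cap\pik(U(\gl_k[t]))$. If $A$ and $Z$ are
diagonal, and $\Bc=\prod_\chi\Bc_\chi$ is the decomposition into local
algebras, then there are multipartitions $\bla_\chi,\bmu_\chi$ such that
$$
\PP\cong\bigoplus_\chi L^Z_{\bla_\chi}\otimes L^A_{\bmu_\chi}\otimes\Bc_\chi
$$
as a module over $U(\g_Z)\otimes U(\g_A)\otimes\Bc$.
\end{cor}

This extends decomposition \eqref{howe}. The proof is also in Section
\ref{s55}.

\begin{thm}\label{regular}
The algebra $\Bc$ is a maximal commutative subalgebra of $\End(\PP)$ if and
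only if $A$ and $Z$ are regular. In that case, $\PP$ is a free $\Bc$-module of
rank one. Moreover, for $N\ge1$, the image of $\Bc$ in $\End(\PP^N)$ is then
the algebra of functions on the closed subscheme of $\Xc_N$ given by the
equations
\begin{equation}\label{eqs}
p(X)\,(1-[X,Y])=0,\qquad q(Y)\,(1-[X,Y])=0,
\end{equation}
where $p$ and $q$ are the characteristic polynomials of $Z$ and $A$.
\end{thm}

In particular, scheme \eqref{eqs} has length $\binom{kn}N$ for all monic $p,q$
of degrees $k,n$. We prove Theorem \ref{regular} in Section \ref{s56}.

\subsection{Action of the center of the Cherednik algebra}
Make $U=(\C^k)^{\otimes N}$ a right $R$-module, with $x_r$ acting by $Z^{(r)}$
and $\sigma$ by $\sgn(\sigma)\rho(\sigma^{-1})$. Make $V=(\C^n)^{\otimes N}$ a
left $R'$-module, with $y_r$ acting by $A^{(r)}$ and $\sigma$ by
$\rho(\sigma)$. By Theorem \ref{EG},
\begin{equation}\label{sandwich}
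\PP^N=U\otimes_{S_N}V=U\otimes_RH\otimes_{R'}V.
\end{equation}
So $\Zc$ acts on $\PP^N$ through the middle factor. The Lie algebras $\g_Z$
and $\g_A$ act by endomorphisms of the modules $U$ and $V$, hence they commute
with $\Zc$.

\begin{prop}\label{center}
For all $A$ and $Z$, both $\pin(\Bc_A)$ and $\pik(\Bc_Z)$ equal the direct
product over $N\ge0$ of the images of $\Zc$ in $\End(\PP^N)$. Here $\Zc=\C$
for $N=0$.
\end{prop}

\begin{proof}
The series $\Psi(u,v)$ acts on \eqref{sandwich} by the operator induced by
\eqref{op}. The series $\theta(\Psi(u,v))$ acts by the operator induced by
$$
\sum_J(-1)^{|J|}\rho(a_J)\prod_{r\in J}(v-Z^{(r)})^{-1}\otimes
\prod_{r\in J}(u+A^{(r)})^{-1}.
$$
By Lemma \ref{capelli}, these are the actions of $\Dc_A(u,v)$ and
$\Dc_Z(u,v)$, up to invertible scalar series. By Corollary \ref{gen}, the
algebras $\Bc_A$, $\Bc_Z$ and $\Zc$ have the same image in $\End(\PP^N)$.
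Finally, in either Bethe algebra, the coefficient of $u^{-1}$ in $-B_1(u)$
acts as the degree operator. So both images contain the projectors onto
$\PP^N$.
\end{proof}

Thus $\Bc$ is commutative, and $\Cn$ always commutes with $\Ck$. Replacing
$(n,k,A,Z)$ by $(k,n,Z,-A)$ preserves $\Bc$ and interchanges $\Cn$ and $\Ck$.
By \eqref{op}, the three algebras transform covariantly under conjugation of
$A$ and $Z$, and do not change if a scalar is added to $Z$.

\subsection{Generalized eigenspaces}
For a character $\chi$ of $\Zc$, let $\PP_\chi\subset\PP^N$ be the generalized
eigenspace, and let $\Bc_\chi$ be the image of $\Zc$ in $\End(\PP_\chi)$. The
next proposition holds for arbitrary $A$ and $Z$.

\begin{prop}\label{eigen}
Suppose $\PP_\chi\ne0$, and let $\tau_\bla$ be the head of $E_\chi$. There are
the following isomorphisms of $\g_Z\oplus\g_A$-modules.
\begin{enumerate}
\item\label{e1} $\PP_\chi\cong L^Z_\bla\otimes L^A_\bmu\otimes\C^m$ for some
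multipartition $\bmu$ and some $m\ge1$.
\item\label{e2} $\PP_\chi/\m_\chi\PP_\chi\cong
\bigotimes_zF_z\otimes\bigotimes_\alpha F'_\alpha$, where $F_z$ and
$F'_\alpha$ are quotients of $L_{\bla(z)}(\C^k_z)$ and
$L_{\bmu(\alpha)}(\C^n_\alpha)$. The factor attached to an eigenvalue with one
Jordan block is one-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=E_\chi$. The antiautomorphism $\theta$ turns $E^*$ into a simple left
$H$-module. It turns $V$ into the right $R$-module attached to $-A$ in the way
$U$ is attached to $Z$. So the results of Section \ref{s3}, and the
computations below, apply to $E^*,R',V$ as well as to $E,R,U$.

Let $I\subset\C[x]^{S_N}$ and $I'\subset\C[y]^{S_N}$ be the annihilators of
$U$ and $V$. Then
$$
\bar H=H/(I+I')H=(R/IR)\otimes_{S_N}(R'/I'R')
$$
is a finite-dimensional projective bimodule over $R/IR$ and $R'/I'R'$. So is
its direct summand $\bar H_\chi$, the generalized eigenspace of $\Zc$. The
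quotients $\m_\chi^j\bar H_\chi/\m_\chi^{j+1}\bar H_\chi$ are direct sums of
copies of $E\otimes E^*$. Hence every simple quotient of the bimodule
$\bar H_\chi$ is a quotient of $E\otimes E^*$. By Lemma \ref{head}, it is the
tensor product of the heads of $E$ and $E^*$. If $P$ and $Q$ are the
projective covers of these heads, we get
\begin{equation}\label{PQ}
\bar H_\chi\cong P\otimes Q\otimes\C^m,\qquad
\PP_\chi\cong(U\otimes_RP)\otimes(Q\otimes_{R'}V)\otimes\C^m.
\end{equation}
By \eqref{P} and the Schur--Weyl duality,
$U\otimes_RP=U_{\bar z}\otimes_{S_{\bar z}}W_\bla=L^Z_\bla$. The second factor
is computed in the same way. This proves part \eqref{e1}.

By \eqref{sandwich},
$\PP_\chi/\m_\chi\PP_\chi=(U\otimes_RE)\otimes(E^*\otimes_{R'}V)$. By Lemma
\ref{fact},
$$
U\otimes_RE=\bigotimes_zF_z,\qquad
F_z=(\C^k_z)^{\otimes N_z}\otimes_{R_{N_z}}E_z.
$$
The $R_{N_z}$-module $E_z$ is generated by a copy of $W_{\bla(z)}$, so $F_z$
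is a quotient of $L_{\bla(z)}(\C^k_z)$. Suppose $Z$ has a cyclic vector $w$ in
$\C^k_z$. Then the $R_{N_z}$-module $(\C^k_z)^{\otimes N_z}$ is generated by
$w^{\otimes N_z}$, which spans the sign representation. The sign
representation occurs once in $E_z$, so $\dim F_z\le1$. All factors are
nonzero because $\PP_\chi\ne0$.
\end{proof}

\subsection{Eigenvalues with several Jordan blocks}
Keep the notation of Proposition \ref{eigen}. For an eigenvalue $z$ of $Z$,
put $L_z=L_{\bla(z)}(\C^k_z)$, and let $\Sc_z$ be the image of $U(\g_Z)$ in
$\End(L_z)$. By Proposition \ref{eigen}, the algebra $\Sc_z$ acts faithfully
on $\PP_\chi$.

\begin{lem}\label{Gamma}
Let $z$ have Jordan type $(1^d)$ or $(2,1)$. There is a local commutative
subalgebra $\Gamma_z\subset\Sc_z$, acting on $\PP_\chi$ by elements of
$\Bc_\chi$, such that $\Gamma_z$ and $\Sc_z$ are centralizers of each other in
$\End(L_z)$.
\end{lem}

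\begin{proof}
For the type $(1^d)$, we have $\Sc_z=\End(L_z)$, and we take $\Gamma_z=\C$.

For the type $(2,1)$, write $\bla(z)=(\lambda_1,\lambda_2,\lambda_3)$, and
choose a basis of $\C^k_z$ in which $Z-z=e_{13}$. Extend matrices on $\C^k_z$
by zero on the other generalized eigenspaces. The corresponding summand of
$\g_Z$ is spanned by $\Pi=e_{11}+e_{22}+e_{33}$ and
$e_{22},e_{12},e_{23},e_{13}$. The elements
$$
C=e_{13},\qquad D=e_{12}e_{23}-(e_{22}-\lambda_2)\,e_{13}
$$
are central in $U(\g_Z)$. Let $\Gamma_z$ be the image of $\C[C,D]$ in $\Sc_z$.

For a polynomial $f$, the element $f(Z)\in\g_Z$ acts on $\PP^N$ as
$\sum_rf(x_r)\in\Zc$. In particular, $\Pi$ and $C$ act by elements of
$\Bc_\chi$. Now let $f$ agree with $(t-z)^2$ to a high order at $z$, and
vanish to a high order at the other eigenvalues of $Z$. Then $f(Z)=0$, and the
divided difference of $f$ acts on $\C^k\otimes\C^k$ as
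$e_{13}\otimes\Pi+\Pi\otimes e_{13}$. Hence central element \eqref{cf} acts
through the factor $U$, by the negative of
$$
\sum_{r\ne s}\sum_{i=1}^3e_{1i}^{(r)}e_{i3}^{(s)}
=\sum_{i=1}^3e_{1i}e_{i3}-3e_{13}=D+(\Pi-\lambda_2-2)\,C.
$$
The last two expressions are elements of the enveloping algebra. So $D$ acts
by an element of $\Bc_\chi$ too.

Next we describe $L_z$ over $\C[C,D]$. Let $w_0$ be the lowest weight vector.
For $j>0$, set $w_j=e_{12}^jw_0$ and $w_{-j}=e_{23}^jw_0$. Then
$e_{22}w_j=(\lambda_2-j)w_j$ for all $j$. With $\ell_j=D-jC$, we have
\begin{equation}\label{ef}
e_{23}w_j=\ell_jw_{j-1}\quad(j\ge1),\qquad
e_{12}w_{j-1}=\ell_jw_j\quad(j\le0).
\end{equation}
Also, $w_{a+1}=w_{-b-1}=0$ for $a=\lambda_2-\lambda_3$ and
$b=\lambda_1-\lambda_2$. Therefore,
$L_z=\bigoplus_{j=-b}^a\Gamma_zw_j$, and $w_j$ is annihilated by the coprime
forms
$$
\varphi_j=\prod_{i=\max(j,0)+1}^{a+1}\ell_i,\qquad
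\psi_j=\prod_{i=-b}^{\min(j,0)}\ell_i.
$$
Since $\sum_j\deg\varphi_j\deg\psi_j=(a+1)(b+1)(a+b+2)/2=\dim L_z$, there are
no other relations: $\Gamma_zw_j\cong\C[C,D]/(\varphi_j,\psi_j)$. All these
ideals contain $(\varphi_0,\psi_0)$. Thus
$\Gamma_z=\C[C,D]/(\varphi_0,\psi_0)$ is local, and $\Gamma_zw_0$ is a free
summand of $L_z$.

Let $j\ge j'$, and consider a $\Gamma_z$-linear map
$\Gamma_zw_j\to\Gamma_zw_{j'}$, $w_j\mapsto hw_{j'}$. Then
$h\varphi_j\in(\varphi_{j'},\psi_{j'})$. Since $\varphi_j$ divides
$\varphi_{j'}$ and is coprime to $\psi_{j'}$, we get
$h\in(\varphi_{j'}/\varphi_j,\psi_{j'})$. By \eqref{ef},
$e_{23}^{j-j'}w_j=(\varphi_{j'}/\varphi_j)\,w_{j'}$. So the map is a
$\Gamma_z$-multiple of $e_{23}^{j-j'}$. For $j\le j'$, the same argument works
with $e_{12}$ and with $\varphi,\psi$ interchanged. The projectors onto the
summands are polynomials in $e_{22}$. Hence $\Sc_z=\End_{\Gamma_z}(L_z)$.

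Finally, an operator commuting with $\Sc_z$ preserves $\Gamma_zw_0$ and is
determined by its value on $w_0$. So it belongs to $\Gamma_z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part \eqref{m1}}\label{s55}
The projectors onto the spaces $\PP_\chi$ belong to $\Bc$. So it is enough to
prove the statement on one nonzero space $M=\PP_\chi$, and we may assume
$N\ge1$. Write $B=\Bc_\chi$, and let $\m$ be its maximal ideal.

Let $L$, $\Sc$, $\Gamma$ be the tensor products of $L_z$, $\Sc_z$, $\Gamma_z$
over the eigenvalues of $Z$ with at least two Jordan blocks. Define $L'$,
$\Sc'$, $\Gamma'$ for $A$ in the same way. By Lemma \ref{Gamma}, the algebra
$G=\Gamma\otimes\Gamma'$ is a local subalgebra of $B$; let $G_+\subset\m$ be
its maximal ideal. A summand of $\g_Z$ attached to an eigenvalue with one
block consists of polynomials in $Z$, and so acts by elements of $B$. The same
is true for $A$. Hence the images of $\Ck$ and $\Cn$ in $\End(M)$ are $\Sc B$
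and $\Sc'B$.

By Proposition \ref{eigen}, part \eqref{e1}, we have
$M=L\otimes L'\otimes T_0$ as an $\Sc\otimes\Sc'$-module, for some vector
space $T_0$. Since $B$ commutes with $\Sc\otimes\Sc'$, it lies in
$G\otimes\End(T_0)$. Thus $T=G\otimes T_0$ is a faithful $B$-module, and
$$
M=(L\otimes L')\otimes_GT,\qquad
M/\m M=\frac{L\otimes L'}{G_+(L\otimes L')}\otimes T/\m T.
$$
On the other hand, by part \eqref{e2}, the $\Sc\otimes\Sc'$-module $M/\m M$ is
a quotient of $L\otimes L'$, and it is annihilated by $G_+$. Comparing
dimensions, we get $\dim T/\m T=1$. So $T$ is cyclic and faithful, that is,
$T\cong B$. We conclude that $B$ is free over $G$, and
\begin{equation}\label{structure}
M\cong(L\otimes L')\otimes_GB.
\end{equation}

Since $B$ is free over $G$, we have
$\End_B(M)=\End_G(L\otimes L')\otimes_GB$, and centralizers of $\Sc$ and
$\Sc'$ in this algebra can be computed in the first factor. By Lemma
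\ref{Gamma}, $\End_G(L\otimes L')=\Sc\otimes\Sc'$. The centralizers in it of
$\Sc'$, of $\Sc$, and of both, are $\Sc\otimes\Gamma'$, $\Gamma\otimes\Sc'$,
and $G$. Therefore, the centralizer of $\Sc'B$ is $\Sc B$, the centralizer of
$\Sc B$ is $\Sc'B$, and their intersection is $B$. Together with Proposition
\ref{center}, this proves part \eqref{m1}.

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{actions}, the image of $U(\gl_n[t])$ commutes with $\g_Z$, and the
image of $U(\gl_k[t])$ commutes with $\g_A$. So an element of their
intersection that commutes with $\Bc$ lies in $\Cn\cap\Ck=\Bc$. For diagonal
$A$ and $Z$, we have $G=\C$, and the factors of $L^Z_\bla\otimes L^A_\bmu$
omitted from $L\otimes L'$ are one-dimensional. So the decomposition follows
from \eqref{structure}.
\end{proof}

\subsection{Proof of Theorem \ref{regular}}\label{s56}
If $A$ and $Z$ are regular, then $L=L'=\C$ in \eqref{structure}. Hence
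$\PP\cong\Bc$, and $\Bc$ is maximal commutative. Conversely, if $\Bc$ is
maximal commutative, it contains the images of $\g_Z$ and $\g_A$. Each of
these Lie algebras acts faithfully on $\PP^1$, so both are abelian. Thus $Z$
and $A$ are regular.

Let $A$ and $Z$ be regular. Then $U\cong\se_-R/\se_-p(x_1)R$ and
$V\cong R'\se_+/R'q(y_1)\se_+$, and
$$
\PP^N\cong\se_-H\se_+\big/\bigl(\se_-p(x_1)H\se_++\se_-Hq(y_1)\se_+\bigr).
$$
For $h\in H$, put $I(h)=\Zc\cap HhH$. Locally on $\Spec\Zc$, the algebra $H$
is a matrix algebra, $I(h)$ is generated by the entries of $h$, and $\se_\pm$
are idempotents of rank one. Hence $\se_-H\se_+$ is an invertible
$\Zc$-module, $hH=I(h)\,\se_-H$ for $h\in\se_-H$, and $Hh=I(h)\,H\se_+$ for
$h\in H\se_+$. So the annihilator of $\PP^N$ in $\Zc$ is
$$
I(\se_-p(x_1))+I(q(y_1)\se_+)=I(p(x_1)\se_+)+I(q(y_1)\se_+).
$$
The equality holds because $\theta'$ is trivial on $\Zc$ and sends
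$\se_-p(x_1)$ to $p(x_1)\se_+$.

The elements $p(x_1)\se_+$ and $q(y_1)\se_+$ preserve the summand
$(H\se_+)^{S_{N-1}}$ of $H\se_+$ and annihilate its $S_{N-1}$-stable
complement. On this summand,
$1-[x_1,y_1]=1+\sum_{s>1}(1\,s)=N\se_+$. By Theorem \ref{EG}, part (4), the
annihilator of $\PP^N$ is therefore the ideal of subscheme \eqref{eqs}. By
Proposition \ref{center}, this completes the proof.

\section{Non-admissible matrices}\label{s6}
Say that a pair $(A,Z)$ is \emph{balanced} if $\Ck$ is the centralizer of
$\Cn$. By symmetry, part \eqref{m2} of Theorem \ref{main} amounts to the
following claim: if $n\ge4$ and $(A,Z)$ is balanced, then $Z$ is admissible.

\subsection{Reduction to three Jordan types}
\begin{lem}\label{summand}
If $(A,Z_1\oplus Z_2)$ is balanced, then so is $(A,Z_1)$.
\end{lem}

\begin{proof}
Let $Z=Z_1\oplus Z_2$, where $Z_1$ has size $k_1$. The subspace
$\PP_{k_1n}\subset\PP$ is the kernel of $h=0\oplus1\in\g_Z$. Let
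$\varepsilon$ be the corresponding spectral projector. By \eqref{op}, the
algebras $\Bc$ and $\Cn$ restrict on $\PP_{k_1n}$ to the analogous algebras
for $(A,Z_1)$.

The adjoint action of $h$ gives a grading $\g_Z=\g_1\oplus\g_0\oplus\g_{-1}$
with $\g_0=\g_{Z_1}\oplus\g_{Z_2}$. We have
$\varepsilon\g_1=\g_{-1}\varepsilon=\g_{Z_2}\varepsilon=0$. By the PBW
theorem, $\varepsilon\,\Ck\varepsilon$ is the algebra
$\mathcal C^{\langle k_1\rangle}$ for $(A,Z_1)$. An operator on $\PP_{k_1n}$
commuting with $\Cn$ extends by zero to an operator on $\PP$ commuting with
$\Cn$, and so it lies in $\varepsilon\,\Ck\varepsilon$.
\end{proof}

\begin{lem}\label{reduce}
Let $(A,Z)$ be balanced, with $Z$ not admissible. Then there is a balanced
pair $(A',Z')$, where $A'\in\gl_n$ is diagonal and $Z'\in\gl_4$ is nilpotent
of type $(2,1,1)$, $(3,1)$ or $(2,2)$.
\end{lem}

\begin{proof}
Any Young diagram other than a row, a column, or $(2,1)$ can be reduced to one
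of these three diagrams by deleting some rows and then some columns. Indeed,
such a hook reduces to $(2,1,1)$ or $(3,1)$, and a diagram that is not a hook
reduces to $(2,2)$. Lemma \ref{summand} allows us to discard eigenvalues and
to delete rows. So we may assume that $Z$ is nilpotent and that only columns
remain to be deleted.

Let $c_1,\dots,c_l$ be the column lengths of the Jordan type of $Z$. For
$w\in\C^l$, let $Z(w)$ be the direct sum over $j\ge1$ of the companion
matrices of the polynomials $\prod_{i:\,c_i\ge j}(t-w_i)$. The Jordan type of
$Z(w)$ at $z$ consists of the columns $c_i$ with $w_i=z$. In particular,
$Z(0)$ is conjugate to $Z$, and $\dim\g_{Z(w)}=\sum_ic_i^2$ does not depend on
$w$. So the spaces $\g_{Z(w)}$ form a vector bundle. In the same way, using
the columns at all eigenvalues of $A$, include a conjugate of $A$ in a family
$A(w')$. Its generic member is diagonalizable.

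Locally in $(w,w')$, the algebras $\Ck$ and $\Cn$ have generators that depend
regularly on the parameters. Hence $\dim\Ck$ is lower semicontinuous, and the
dimension of the centralizer of $\Cn$ is upper semicontinuous. The first
number never exceeds the second, so the balanced pairs form a Zariski open
set.

This set meets the linear subspace defined by $w_i=0$ for the columns that we
keep. Thus it contains a generic point of that subspace. At such a point,
$A(w')$ is diagonalizable and the eigenvalue $0$ of $Z(w)$ has the required
type. Apply Lemma \ref{summand} once more.
\end{proof}

\subsection{Nilpotent matrices of size four}
Suppose that $n\ge4$ and that $(A,Z)$ is a balanced pair of the form provided
by Lemma \ref{reduce}. Let $\nu$ be the type of $Z$. Identify $\C^4$ with
$\bigoplus_j\C[t]/t^{\nu_j}$, so that $Z$ is multiplication by $t$. Set
$$
\lambda=(1,1),\quad(2,2),\quad(4,2,2)\qquad\text{for}\qquad
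\nu=(2,1,1),\quad(3,1),\quad(2,2),
$$
respectively. Put $N=|\lambda|$ and $L=L_\lambda(\C^4)$.

Let $\tau=W_\lambda^*$ be the simple right $R$-module on which all $x_r$ act
by zero. Since $\lambda_1\le n$, the $\Zc$-module
$\tau\otimes_RH\otimes_{R'}V=L_{\lambda'}(\C^n)$ is nonzero. Choose $\chi$ in
its support. Then $\tau\otimes_RE_\chi\ne0$, so the head of $E_\chi$ is
$W_\lambda$. Since $L\ne0$, the module $\tau$ is a composition factor of $U$.
Functor \eqref{sandwich} is exact in $U$, and therefore $\PP_\chi\ne0$.

The $\g_A$-module $L^A_\bmu$ in Proposition \ref{eigen} is now irreducible.
Let $M\subset\PP_\chi$ be the weight subspace corresponding to its highest
weight. Then $\PP_\chi\cong M\otimes L^A_\bmu$ and $M\cong L\otimes\C^m$. Put
$B=\Bc_\chi$, with maximal ideal $\m$, and let $\Sc$ be the image of $U(\g_Z)$
in $\End(M)$. As the pair is balanced,
\begin{equation}\label{bal}
\End_B(M)=\Sc B.
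\end{equation}

Grade $\C^4$ by the powers of $t$. This makes $L$ a graded space. For
$\nu=(3,1)$, let $L^\circ\subset L$ be the subspace of weight $(3,1)$ for the
projectors $h_1,h_2\in\g_Z$ onto the two blocks. For $\nu=(2,2)$, we have
$\g_Z=\gl_2\oplus t\,\gl_2$, and we let $L^\circ\subset L$ be the space of
$\gl_2$-singular vectors of weight $(5,3)$. In both cases, put
$M^\circ=L^\circ\otimes\C^m$. Then $M^\circ=\varepsilon M$, where
$\varepsilon\in\Sc$ is a joint spectral projector of $h_1,h_2$ in the first
case, and of $e_{11}$, $e_{22}$ and the Casimir element of $\gl_2$ in the
second.

\begin{lem}\label{noncyclic}
For $\nu=(3,1)$ and $\nu=(2,2)$, we have $\dim M^\circ/\m M^\circ\ge2$.
\end{lem}

\begin{proof}
By \eqref{P}, the algebra $\End_R(P)$ is a quotient of the graded algebra
$K=(\C[x]\otimes\End W_\lambda)^{S_N}$. We have $K_0=\C$, and
$\dim K_1=\dim\End_{S_{N-1}}(W_\lambda)$ is the number of removable boxes of
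$\lambda$. The action of $K$ on $L=U\otimes_RP$ is graded and commutes with
$\g_Z$, so it preserves $L^\circ$.

In \eqref{PQ}, the center $\Zc$ acts by bimodule endomorphisms, and
$\End_{R'}(Q)$ acts on the irreducible module $L^A_\bmu$ by scalars. Hence $B$
acts on $M^\circ=L^\circ\otimes\C^m$ by $m\times m$ matrices with entries in
$K$. On the quotient $(L^\circ/K_{>0}L^\circ)\otimes\C^m$, it acts through the
second factor only. So it is enough to prove that
$\dim L^\circ/K_{>0}L^\circ\ge2$. If $d_0,d_1$ are the dimensions of the
lowest graded component of $L^\circ$ and of the next one, then
$$
\dim L^\circ/K_{>0}L^\circ\ge d_0+d_1-d_0\dim K_1.
$$

For $\nu=(3,1)$ and $\lambda=(2,2)$, we have $L^\circ=L_{(2,1)}(\C[t]/t^3)$,
with Poincar\'e polynomial $s+2s^2+2s^3+2s^4+s^5$. Thus $d_0=1$, $d_1=2$, and
$\dim K_1=1$.

For $\nu=(2,2)$ and $\lambda=(4,2,2)$, decompose
$L=L_\lambda(\C^2\oplus t\,\C^2)$ by the Littlewood--Richardson rule. Its
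lowest component has degree $2$ and equals $L_{(4,2)}\otimes L_{(2)}$. The
component of degree $3$ is
$$
L_{(4,1)}\otimes L_{(2,1)}\ \oplus\ L_{(3,2)}\otimes L_{(3)}\ \oplus\
L_{(3,2)}\otimes L_{(2,1)}.
$$
Each of these four products of $\gl_2$-modules contains $L_{(5,3)}$ once. Thus
$d_0=1$, $d_1=3$, and $\dim K_1=2$. In both cases the lower bound equals $2$.
\end{proof}

\begin{lem}\label{selfadj}
For $\nu=(3,1)$ and $\nu=(2,2)$, the space $M^\circ$ has a nondegenerate
symmetric bilinear form for which all elements of
$\varepsilon\Sc B\varepsilon$ are self-adjoint.
\end{lem}

\begin{proof}
Pair two elements of $\C[t]/t^d$ by the coefficient of $t^{d-1}$ in their
product. Take the orthogonal sum of these forms on $\C^4$, and the standard
form on $\C^n$. They induce a nondegenerate symmetric form on $\PP^N$. The
matrices $Z$ and $A$ are self-adjoint, so by \eqref{op} all elements of $\Bc$
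are self-adjoint. The diagonal matrices in $\gl_n$ and the projector
$\varepsilon$ are self-adjoint too. Hence the form is nondegenerate on
$M^\circ$. Since $B$ commutes with $\Sc$, it remains to consider
$\varepsilon\Sc\varepsilon$.

For $\nu=(3,1)$, the Lie algebra $\g_Z$ is spanned by $h_1,h_2$, the central
matrices $Z,Z^2$, a map $e$ from the second block to the first, and its
adjoint $f$. By the PBW theorem, $\varepsilon\Sc\varepsilon$ is spanned by the
operators $e^jf^j$ multiplied by polynomials in the actions of $Z$ and $Z^2$.
All of them are self-adjoint.

For $\nu=(2,2)$, the adjoint of $t^se_{ij}$ is $t^se_{ji}$, and
$e_{12}\varepsilon=\varepsilon e_{21}=0$. By the PBW theorem,
$\varepsilon\Sc\varepsilon$ is spanned by the elements
$\varepsilon g\varepsilon$, where $g$ is a monomial of weight zero in the
commutative algebra $U(t\,\gl_2)$. Such a monomial contains $te_{12}$ and
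$te_{21}$ to the same power, so it is self-adjoint.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part \eqref{m2}}
By Lemma \ref{reduce}, it is enough to derive a contradiction from
\eqref{bal}.

Let $\nu=(2,1,1)$, so that $L=\Lambda^2\C^4$. Consider the weight subspaces of
$M$ of weights $(2,0,0)$ and $(0,1,1)$ for the projectors onto the three
blocks. They are nonzero modules over the local algebra $B$. So there is a
nonzero $B$-linear map from the first to the second, and it extends by zero to
$M$. On the other hand, the line $\C t=Z\C^4$ is $\g_Z$-stable. Hence
$(\C^4\wedge t)\otimes\C^m$ is an $\Sc$-submodule of $M$. It contains the
first weight subspace and has no nonzero vectors of weight $(0,1,1)$. Since
$B$ preserves weights, our map is not in $\Sc B$. This contradicts
\eqref{bal}.

Let $\nu=(3,1)$ or $(2,2)$. By \eqref{bal} and Lemma \ref{selfadj}, every
element of $\End_B(M^\circ)=\varepsilon\Sc B\varepsilon$ is self-adjoint. By
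Lemma \ref{noncyclic}, the orthogonal complement of $\m M^\circ$ in $M^\circ$
contains linearly independent vectors $w_1,w_2$. Both are annihilated by $\m$.
So the map $w\mapsto(w_1,w)\,w_2$ is $B$-linear. Its adjoint is the different
map $w\mapsto(w_2,w)\,w_1$. This contradiction completes the proof of Theorem
\ref{main}.

\begin{rem}
Some lower bound on $n$ is needed in part \eqref{m2}. Let $n=1$, and let $Z$
be nilpotent of type $(3,1)$. On $\PP^1$ and $\PP^3$, the algebras $\Cn$ and
$\Ck$ are the algebra of polynomials in one operator and its centralizer.
Furthermore, $\PP^2=\Lambda^2\C^3\oplus\C^3\cong(\C[s]/s^3)^{\oplus2}$. Here
the generators $x_1+x_2$ and $x_1x_2$ of $\Bc$ act as $(s,s)$ and $(s^2,0)$,
while $e$ and $f$ map one summand to the other by multiplication by $\pm s$.
Hence $\Cn$ and $\Ck$ are centralizers of each other, although $Z$ is not
admissible.
\end{rem}

\end{document}
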